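# Free Differential Algebras, Null Normals and the Solution of the Pure Spinor Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the pure spinor constraints that follow from the complete free differential algebra (FDA) of M-theory, six-form included. On a non-degenerate world-volume of dimension $1\le k\le 8$ they define an irreducible variety of dimension $24-k$. We determine its ideal, Hilbert series, singular locus and anomaly classes. For the membrane and the type II strings the number of independent components is 21, which corrects the value 22 found in the literature. The anomaly classes both vanish only for $k=2$.

## 1 Introduction

The pure spinor formalism [2] couples the superstring covariantly to Ramond–Ramond backgrounds by means of commuting ghosts subject to quadratic constraints. In the type II theories the constraints leave 22 independent components, the number that cancels the central charge. In the original formulation they are postulated.

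Fré and Grassi [1, 4] proposed to derive them from supergravity. One extends the FDA by ghosts, sets the ghosts of the bosonic symmetries to zero, and pulls the resulting consistency conditions back to the world-volume. For M-theory without its six-form they obtained

$$
\bar\lambda\Gamma^a\lambda=0,\qquad \bar\lambda\Gamma_{ab}\lambda\;V^a\wedge V^b=0, \tag{1.1}
$$

and in [1] they stated that 22 components survive. The type IIA version was developed in [5]. In [6] it was argued that the type IIA and IIB constraints have 22-parameter solutions and are equivalent to those of Berkovits. Tonin [7] later recovered the standard constraints by keeping the gauge ghosts and taking the vielbein generic. The stronger membrane constraints of [3] were discussed further in [8].

The algebraic geometry developed since then concerns the first equation of (1.1) alone. Its solution is a cone of dimension 23, whose character was computed in [9] and whose desingularization was studied in [10]. The ten-dimensional analogues are treated in [11, 12]. To our knowledge, the varieties defined by the pulled-back constraints have not been determined.

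In this paper we determine them for all world-volume dimensions $k\le8$. The results are as follows.

1. The six-form adds one constraint. A pure spinor solves the complete system exactly when it is annihilated by a null vector normal to the brane. The solutions form an irreducible variety of dimension $24-k$, that is, 21 for the M2-brane and 18 for the M5-brane (Theorem 1).
2. For $k\le5$ the FDA constraints generate the prime ideal of this variety. For $k\ge6$ they miss exactly $\binom k6$ quadrics. The variety is normal and Cohen–Macaulay (Theorem 2).
3. Its Hilbert series has a closed form (Theorem 3).
4. The two anomalies of a curved $\beta\gamma$ system [13] both vanish on its smooth locus if and only if $k=2$ (Theorem 4).
5. The type II FDA constraints leave 21 components, so they are not equivalent to those of Berkovits. The Berkovits solution appears, as the unique component of dimension 22, when the Ramond–Ramond constraints are dropped (Theorem 5).

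The argument follows the path

$$
\begin{array}{c}
\text{complete FDA with only the superghost}\\ \Downarrow\\
\text{a null normal that annihilates }\lambda\\ \Downarrow\\
\text{a bundle of cones over the quadric of null normals}\\ \Downarrow\\
\text{dimension, ideal, Hilbert series, anomalies.}
\end{array}
$$

The last step uses Kempf's method of collapsing homogeneous bundles [19]. Movshev [10] used a method of this kind for the 23-dimensional cone, with the Grassmannian of isotropic two-planes as base. We use null lines, because the world-volume constraints then become linear equations on the base. The antighost sector and the action are not treated here.

## 2 General structure of pure spinors and Bott's theorem

**Bilinears.** We work over $\mathbb C$. Let $\mathbb V$ and $\mathbb S$ be the vector and spinor representations of $G=\mathrm{Spin}(11)$. We identify vectors with one-forms and write $\Gamma(n)=n^a\Gamma_a$.

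For a commuting spinor $\lambda$, let $\Omega_p$ be the $p$-form with components $\bar\lambda\Gamma_{a_1\dots a_p}\lambda$. The components of $\Omega_1,\Omega_2,\Omega_5$ form a basis of the quadratic polynomials in $\lambda$, and $\Omega_6$ is proportional to the Hodge dual of $\Omega_5$. Put

$$
Y=\{\Omega_1=0\},\qquad C=\{\Omega_1=\Omega_2=0\},\qquad A=\mathbb C[\lambda]/(\Omega_1).
$$

We use four known facts. Square brackets denote Dynkin labels.

* **(F1)** The Fierz identity $\Gamma^{ab}\lambda\,(\bar\lambda\Gamma_b\lambda)+\Gamma_b\lambda\,(\bar\lambda\Gamma^{ab}\lambda)=0$ holds [14].
* **(F2)** $Y$ has dimension 23. The subvariety $C$ is irreducible of dimension 16, and its non-zero points are Cartan's pure spinors, those annihilated by an isotropic five-plane [10, 15].
* **(F3)** The degree $d$ part of $A$ is $A_d=\bigoplus_{2a+b=d}[0,a,0,0,b]$ [16]; see also [9, 10].
* **(F4)** The harmonic polynomials of degree $d$ on the spinor representation $\mathbb C^{16}$ of $\mathrm{Spin}(9)$ decompose as $\bigoplus_{2a+b=d}[a,0,0,b]$ [17].

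**The annihilator of a pure spinor.** For $\lambda\ne0$ let $N_\lambda=\{n\in\mathbb V:\Gamma(n)\lambda=0\}$. This is an isotropic subspace. The next lemma restates the known orbit structure of $Y$ [10] in the form we need.

**Lemma 1.** *(i) If $n\in N_\lambda$, then $n\wedge\Omega_p=0$ and $\iota_n\Omega_p=0$ for all $p$.*

*(ii) If $\lambda\in Y\setminus C$, then $\dim N_\lambda=2$ and $\Omega_2$ spans $\Lambda^2N_\lambda$.*

*(iii) If $\lambda\in C\setminus 0$, then $\dim N_\lambda=5$ and $\Omega_5$ spans $\Lambda^5N_\lambda$.*

*Proof.* The matrices $\Gamma(n)\Gamma_{a_1\dots a_p}$ and $(-1)^p\Gamma_{a_1\dots a_p}\Gamma(n)$ are equal to $n^b\Gamma_{ba_1\dots a_p}\pm p\,n_{[a_1}\Gamma_{a_2\dots a_p]}$. Both vanish between $\bar\lambda$ and $\lambda$, which gives (i).

A non-zero $p$-form is divisible by at most $p$ independent vectors. If it is divisible by $p$ of them, it is proportional to their product. In case (ii), (F1) puts the image of the non-zero antisymmetric matrix $\Omega_2$ inside $N_\lambda$. Hence $\dim N_\lambda\ge2$, and (i) gives the claim. In case (iii), $\Omega_5\neq0$ because $\lambda\otimes\lambda\ne0$, and the claim follows from (F2) and (i). ∎

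**A bundle of cones.** Let $Q\subset\mathbb P(\mathbb V)$ be the nine-dimensional quadric of null lines. For a null vector $n\ne0$, the space $E_n=\ker\Gamma(n)=\operatorname{im}\Gamma(n)$ has dimension 16 and is Lagrangian in $\mathbb S$. These spaces form a bundle $E$ on $Q$, with an exact sequence

$$
0\to E\to\mathbb S\otimes\mathcal O\to E(1)\to0 . \tag{2.1}
$$

By Lemma 1(i), on $E_n$ we have

$$
\Omega_1=q_n(\lambda)\,n \tag{2.2}
$$

for a quadratic form $q:\mathrm{Sym}^2E\to\mathcal O(-1)$. This form is non-degenerate. Indeed, if $n'$ is null and $n\cdot n'=1$, then $q_n(\lambda)=\bar\lambda\Gamma(n')\lambda$, and $\Gamma(n')$ maps $E_n$ isomorphically onto the complementary Lagrangian $E_{n'}$.

Define

$$
Z=\{([n],\lambda):\ [n]\in Q,\ \lambda\in E_n,\ q_n(\lambda)=0\}.
$$

This is a locally trivial bundle of quadric cones over $Q$, so it is irreducible and normal, of dimension 24. By Lemma 1 and (2.2), the proper map $\pi([n],\lambda)=\lambda$ sends $Z$ onto $Y$. We write $\mathcal R=\bigoplus_d\mathcal R_d$ for the sheaf on $Q$ of polynomial functions along the fibres of $Z$.

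**Bott's theorem.** The irreducible homogeneous bundles on $Q$ are labelled by weights $\mu=(\mu_1;\mu_2,\dots,\mu_5)$ whose last four entries are dominant for $\mathrm{Spin}(9)$. The bundle $\mathcal O(1)$ has weight $(1;0,0,0,0)$, and $E^*$ has weight $(\frac12;\frac12,\frac12,\frac12,\frac12)$. Let $\rho=(\frac92,\frac72,\frac52,\frac32,\frac12)$.

Bott's theorem [18] states the following. If an entry of $\mu+\rho$ is zero, or two entries have the same absolute value, all cohomology vanishes. Otherwise only $H^i$ is non-zero, where $i$ is the number of positive roots having negative product with $\mu+\rho$. This group is irreducible. Its highest weight is found by arranging the absolute values of the entries in decreasing order and subtracting $\rho$.

**Lemma 2.** *(a) The algebra $H^0(Q,\mathcal R)$ equals $A$, which is therefore a domain, and $H^i(Q,\mathcal R)=0$ for $i>0$.*

*(b) For $1\le j\le8$ and $i\ge j$ we have $H^i(Q,\mathcal R(-j))=0$.*

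*(c) For $1\le j\le 8$, the graded $A$-module $M_j=H^{j-1}(Q,\mathcal R(-j))$ vanishes unless $j=2,5,6$. These three modules start in degree 2. As representations of $G$,*

$$
(M_2)_d\cong A_{d-2},\qquad (M_5)_d\cong[0,0,0,0,d-2],\qquad M_6=(M_6)_2\cong\mathbb C .
$$

*Proof.* The nilpotent radical of the stabilizer of $[n]$ is spanned by the matrices $\Gamma(v)\Gamma(n)$ with $v\perp n$, which vanish on $E_n$. By (F4), $\mathcal R_d$ is therefore the direct sum of the irreducible bundles with weights

$$
\left(a+\tfrac b2;\ a+\tfrac b2,\tfrac b2,\tfrac b2,\tfrac b2\right),\qquad 2a+b=d .
$$

After twisting by $\mathcal O(-j)$ we have $\mu+\rho=(x;y_1,y_2,y_3,y_4)$, where

$$
x=a+\tfrac{b+9}2-j,\qquad y=\left(a+\tfrac{b+7}2,\ \tfrac{b+5}2,\ \tfrac{b+3}2,\ \tfrac{b+1}2\right).
$$

The entries $y_2,y_3,y_4$ are consecutive, and $|x|$ differs from them by integers. For $j\le8$, the inequality $x<-y_2$ occurs only when $a=b=0$ and $j=8$, and then $x=-y_1$. So for $0\le j\le 8$ the non-zero groups are exactly the following.

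| position of $x$ | $i$ | range of $j$ | $H^i$ |
|---|---|---|---|
| $x>y_1$ | 0 | $j=0$ | $[0,a,0,0,b]$ |
| $y_1>x>y_2$ | 1 | $2\le j\le a+1$ | $[j-2,\,a+1-j,\,0,\,0,\,b]$ |
| $y_4>x>0$ | 4 | $a+5\le j<a+\frac{b+9}2$ | $[a,\,0,\,0,\,j-a-5,\,2a+b+8-2j]$ |
| $0>x>-y_4$ | 5 | $a+\frac{b+9}2<j\le a+b+4$ | $[a,\,0,\,0,\,a+b+4-j,\,2j-2a-b-10]$ |

The last row forces $b\ge2$ and $j\ge a+6$. This proves (b). Setting $j=2,5,6$ in the last three rows respectively gives (c).

For (a), the first row and (F3) show that $A$ and $H^0(Q,\mathcal R)=H^0(Z,\mathcal O)$ have the same decomposition. Let $f$ and $g$ be the highest weight components of $\Omega_2$ and $\lambda$. Neither vanishes identically on the irreducible variety $Z$. Hence $f^ag^b$ is a non-zero highest weight vector of the summand $[0,a,0,0,b]$. The map $A\to H^0(Z,\mathcal O)$ is thus surjective, and so it is an isomorphism. ∎

## 3 The complete FDA of M-theory and its constrained BRST algebra

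In the conventions of [1], the curvatures of the FDA [14] that produce constraints are

$$
\begin{aligned}
T^a&=\mathcal DV^a-\tfrac i2\bar\psi\Gamma^a\psi,\\
F^{[4]}&=dA^{[3]}-\tfrac12\bar\psi\Gamma_{ab}\psi\,V^aV^b,\\
F^{[7]}&=dA^{[6]}-15F^{[4]}A^{[3]}-\tfrac{15}2V^aV^b\,\bar\psi\Gamma_{ab}\psi\,A^{[3]}-\tfrac i2\bar\psi\Gamma_{a_1\dots a_5}\psi\,V^{a_1}\cdots V^{a_5}.
\end{aligned}\tag{3.1}
$$

Wedge products are understood. Rheonomy sets $T^a=0$ and expands $F^{[4]}$ and $F^{[7]}$ on the vielbein alone.

Following [1, 20], we replace $d$ by $d+\mathcal S$ and $\psi$ by $\psi+\lambda$, and give no ghosts to $V^a$, $A^{[3]}$ and $A^{[6]}$. The left sides of (3.1) then have ghost number zero. The terms of ghost number one give

$$
\begin{aligned}
\mathcal SV^a&=i\bar\psi\Gamma^a\lambda,\qquad \mathcal SA^{[3]}=\bar\psi\Gamma_{ab}\lambda\,V^aV^b,\\
\mathcal SA^{[6]}&=15V^aV^b\,\bar\psi\Gamma_{ab}\lambda\,A^{[3]}+i\bar\psi\Gamma_{a_1\dots a_5}\lambda\,V^{a_1}\cdots V^{a_5}.
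\end{aligned}\tag{3.2}
$$

The gravitino and Lorentz curvatures do not involve the six-form. As in [1], they give $\mathcal S\lambda=0$ and, for the Lorentz covariant operator $\mathcal S$,

$$
\mathcal S^2=\Lambda^{ab}J_{ab},\qquad
\Lambda^{ab}=\bar\lambda\Gamma_{cd}\lambda\,F^{cdab}+\tfrac1{24}\bar\lambda\Gamma^{abc_1\dots c_4}\lambda\,F_{c_1\dots c_4}. \tag{3.3}
$$

The terms of ghost number two in (3.1) give (1.1) and the further condition

$$
i\,\bar\lambda\Gamma_{a_1\dots a_5}\lambda\,V^{a_1}\cdots V^{a_5}+15\,\bar\lambda\Gamma_{ab}\lambda\,V^aV^bA^{[3]}=0 .
$$

Its second term is a multiple of the second constraint in (1.1).

On a world-volume of dimension $k$ we have $V^a=V^a_i\,d\xi^i$. At a given point let $W\subset\mathbb V$ be the span of the vectors $V_i$. The complete FDA constraints are then

$$
\boxed{\ \Omega_1=0,\qquad\Omega_2|_W=0,\qquad\Omega_5|_W=0 .\ }\tag{3.4}
$$

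We call $I_W\subset\mathbb C[\lambda]$ the ideal they generate and $Y_W$ their solution set.

We assume throughout that the induced metric on $W$ is non-degenerate and that $k\le8$. All such subspaces of the same dimension are related by complex Lorentz transformations. The results below therefore hold at every point of every supergravity background.

## 4 The ghost variety from the FDA

### 4.1 The general solution

Let $Q_W=Q\cap\mathbb P(W^\perp)$ be the quadric of null normals. It is smooth and irreducible, of dimension $9-k$. Let $Z_W$ be the part of $Z$ lying over it, and put

$$
\Delta_W=\{0\}\cup\{\lambda\in Y\setminus0:\ \dim(N_\lambda\cap W^\perp)\ge2\}.
$$

**Theorem 1.** *A spinor solves (3.4) if and only if there is a vector $n\ne0$ with*

$$
n^2=0,\qquad n\cdot V_i=0,\qquad\Gamma(n)\lambda=0,\qquad q_n(\lambda)=0. \tag{4.1}
$$

*For $1\le k\le8$ the map $\pi:Z_W\to Y_W$ is birational, and $Y_W$ is irreducible of dimension $24-k$.*

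*Proof.* Suppose (4.1) holds. Then $\Omega_1=0$ by (2.2). Every $\Omega_p$ is divisible by $n$, and $n|_W=0$, so

$$
\Omega_p|_W=0\quad\text{for all }p. \tag{4.2}
$$

Conversely, let $\lambda\ne0$ solve (3.4). By Lemma 1, one of $\Omega_2$ and $\Omega_5$ is the wedge product of a basis of $N_\lambda$. Its restriction to $W$ vanishes, so the restrictions of the basis vectors are linearly dependent. Hence some non-zero $n\in N_\lambda$ is orthogonal to $W$. This vector satisfies (4.1). For $\lambda=0$ any null normal will do.

Thus $Y_W=\pi(Z_W)$, and $Z_W$ is irreducible of dimension $(9-k)+15$. The fibre over $\lambda\ne0$ is $\mathbb P(N_\lambda\cap W^\perp)$, which is a single point unless $\lambda\in\Delta_W$.

For $k\le7$ the isotropic two-planes of $W^\perp$ form a variety of dimension $15-2k$, and for $k=8$ there are none. Each annihilates an eight-dimensional space of spinors and contains a one-parameter family of lines. So $\pi^{-1}(\Delta_W\setminus0)$ has dimension at most $24-2k$. The zero section has codimension 15. Therefore

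$$
\operatorname{codim}_{Z_W}\pi^{-1}(\Delta_W)\ge k, \tag{4.3}
$$

and $\pi$ is birational for $k\ge1$. ∎

For the membrane the value 21 has a simple explanation. On $Y\setminus C$ we have $\Omega_2=u\wedge v$. The three components of $\Omega_2|_W$ are the minors of the $2\times3$ matrix with rows $u\cdot V_i$ and $v\cdot V_i$. Their vanishing imposes two conditions on the 23 components.

The proof also shows the role of the six-form. Without its constraint the solution set is $Y_W\cup C$. For $k\ge5$, choose an orthonormal basis with $e_1,\dots,e_5\in W$. The Cartan spinor annihilated by the vectors $e_r+ie_{r+5}$, $r=1,\dots,5$, has

$$
\Omega_5(e_1,\dots,e_5)\neq0 . \tag{4.4}
$$

So for $k\ge5$ the system (1.1) has $C$ as a second irreducible component, and the six-form removes that component.

### 4.2 The ring of ghost functions

BRST cohomology is computed modulo the ideal of the constraints, so we need to know this ideal as well as its zero set.

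**Theorem 2.** *Let $1\le k\le8$. The ideal of all polynomials vanishing on $Y_W$ is*

$$
I_W\oplus\operatorname{span}_{\mathbb C}\{\text{components of }\Omega_6|_W\}.
$$

*In particular $I_W$ is prime for $k\le5$. For $k\ge6$ it differs from its radical only in ghost number two, by $\binom k6$ quadrics. The variety $Y_W$ is normal and Cohen–Macaulay, with rational singularities.*

*Proof.* **The spectral sequence.** The quadric $Q_W$ is cut out of $Q$ transversally by $k$ linear equations. The Koszul complex of these equations, tensored with $\mathcal R$, gives a spectral sequence of graded $A$-modules

$$
\mathsf E_1^{-j,i}=\Lambda^jW\otimes H^i(Q,\mathcal R(-j))\ \Longrightarrow\ H^{i-j}(Z_W,\mathcal O).
$$

It is natural under inclusions $W'\subset W$. By Lemma 2, the only non-zero term with $i\ge j$ is $\mathsf E_1^{0,0}=A$. Hence

$$
H^i(Z_W,\mathcal O)=0\quad(i>0),\qquad H^0(Z_W,\mathcal O)=A/K, \tag{4.5}
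$$

where $K$ is the ideal of functions vanishing on $\pi(Z_W)=Y_W$.

The differential $d_j$ reaches $\mathsf E_j^{0,0}$ from $\mathsf E_j^{-j,j-1}$. The latter is a quotient of $\Lambda^jW\otimes M_j$, since all earlier differentials leaving it land in zero terms. We thus obtain ideals $K_2\subset K_5\subset K_6=K$ and surjections

$$
\Lambda^2W\otimes M_2\to K_2,\qquad
\Lambda^5W\otimes M_5\to K_5/K_2,\qquad
\Lambda^6W\otimes M_6\to K_6/K_5 . \tag{4.6}
$$

When $j=k$ the corresponding surjection is an isomorphism. Indeed, no differential enters $\mathsf E^{-k,k-1}$, and a kernel would survive to $H^{-1}(Z_W,\mathcal O)=0$.

**The ideal $K_2$.** Take first $k=2$. Then $K=K_2\cong M_2$, and $K$ contains the principal ideal $(\Omega_2|_W)$. Since $A$ is a domain, this principal ideal has dimension $\dim A_{d-2}$ in degree $d$. So does $M_2$, and hence $K_2=(\Omega_2|_W)$.

For general $k$, the space $\Lambda^2W$ is spanned by the coordinate two-planes of an orthonormal basis. Naturality then gives the same equality.

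**The ideal $K_5$.** Take first $k=5$. Then $K=K_5$ contains $\Omega_5|_W$, and $K_5/K_2\cong M_5$. The ideal $K_2$ vanishes on the irreducible cone $C$, whereas $\Omega_5|_W$ does not, by (4.4). So $\Omega_5|_W$ generates a submodule of $M_5$ that is non-zero in every degree $d\ge2$.

This submodule is $A\cdot(M_5)_2$, so it is stable under $G$. Each $(M_5)_d$ is irreducible, so the submodule is all of $M_5$. Thus $K_5=(\Omega_2|_W,\Omega_5|_W)$. Naturality for coordinate five-planes extends this equality to larger $k$.

**The ideal $K_6$.** By Lemma 2(c) and (4.6), the quotient $K_6/K_5$ lies in degree two and has dimension at most $\binom k6$. The $\binom k6$ components of $\Omega_6|_W$ belong to $K$ by (4.2). Up to constants, they are distinct components of $\Omega_5$ that carry all the normal indices. They are therefore linearly independent modulo $K_5$, and they span $K_6/K_5$. This proves the statement about the ideal.

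**Singularities.** The cone over a smooth quadric in $\mathbb P^{15}$ is normal with rational singularities, and hence so is $Z_W$. Since $Y_W$ is affine, (4.5) says that the proper birational map $\pi$ satisfies $\pi_*\mathcal O=\mathcal O$ and $R^i\pi_*\mathcal O=0$ for $i>0$. Composing $\pi$ with a resolution of $Z_W$ shows that $Y_W$ is normal with rational singularities. Such a variety is Cohen–Macaulay [21]. ∎

**Compatibility with the BRST algebra.** The equations (4.1) are preserved by $\mathcal S$ on every background if we set $\mathcal Sn=0$. The only variation to check is

$$
\mathcal S(n\cdot V)=i\bar\psi\,\Gamma(n)\lambda=0 .
$$

The rule $\mathcal Sn=0$ is consistent with (3.3), because $\Lambda^{ab}n_b=0$. The first term of $\Lambda^{ab}n_b$ is a contraction of $n\wedge\Omega_2$ and the second is a contraction of $\iota_n\Omega_6$, and both vanish by Lemma 1.

Likewise, the variation of a constraint in (3.4) is a sum of terms $\Omega_p(v,V_{i_2},\dots,V_{i_p})$ with $v^a=\bar\psi_{i_1}\Gamma^a\lambda$. On $Y_W$ all the arguments are orthogonal to $n$, so these terms vanish. They are cubic in $\lambda$, so by Theorem 2 they lie in $I_W$. The action of $\mathcal S$ thus produces no new constraints.

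### 4.3 The Hilbert series

Let $H_k(t)=\sum_d t^d\dim\mathbb C[Y_W]_d$. Let

$$
P_k(m)=\binom{m+10-k}{10-k}-\binom{m+8-k}{10-k}
$$

be the Hilbert polynomial of $Q_W$, and write $\partial=d/dm$.

**Theorem 3.** *For $1\le k\le 8$,*

$$
H_k(t)=\frac{1-t^2e^{\partial}}{(1-t)^{16}}\,
\exp\Big(16\sum_{r\ge1}\frac{t^r}r\tanh\frac{r\partial}2\Big)P_k(m)\Big|_{m=0}. \tag{4.7}
$$

*Proof.* By (4.5), $\dim\mathbb C[Y_W]_d=\chi(Q_W,\mathcal R_d)$. Multiplication by $q$ gives the exact sequence

$$
0\to\mathrm{Sym}^{d-2}E^*\otimes\mathcal O(1)\to\mathrm{Sym}^dE^*\to\mathcal R_d\to0 .
$$

Let $h=c_1(\mathcal O(1))$. From (2.1),

$$
\operatorname{ch}E=\frac{32}{1+e^h}=16\Big(1-\tanh\frac h2\Big). \tag{4.8}
$$

If $z_\alpha$ are the Chern roots of $E^*$, it follows that $\sum_\alpha e^{rz_\alpha}=16(1+\tanh\frac{rh}2)$. Therefore

$$
\sum_dt^d\operatorname{ch}\mathcal R_d=\frac{1-t^2e^h}{\prod_\alpha(1-te^{z_\alpha})}
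=\frac{1-t^2e^h}{(1-t)^{16}}\exp\Big(16\sum_{r\ge1}\frac{t^r}r\tanh\frac{rh}2\Big).
$$

By the Riemann–Roch theorem, a class on $Q_W$ with Chern character $\phi(h)$ has Euler characteristic $\phi(\partial)P_k|_{m=0}$. ∎

To evaluate (4.7), put $L_s=\sum_{r\ge1}r^st^r$. The exponent is

$$
8L_0\,\partial-\tfrac23L_2\,\partial^3+\tfrac1{15}L_4\,\partial^5-\cdots,
$$

and its first term shifts $m$ by $8t/(1-t)$. For the membrane this gives $(1-t)^{16}H_3=\Phi(x_0)-t^2\Phi(x_0+1)$, where $x_0=3+8t/(1-t)$ and

$$
\Phi(x)=\tfrac1{360}x^2(x^2-1)(x^2-4)-\tfrac29L_2(x^3-x)+\tfrac2{15}L_4\,x+\tfrac49L_2^2 .
$$

For the five-brane one uses $P_6=\frac16(m+1)(m+2)(2m+3)$ in the same way. The results are

$$
\begin{aligned}
H_{\rm M2}=H_3&=\frac{1+11t+52t^2+132t^3+187t^4+145t^5+56t^6+8t^7}{(1-t)^{21}},\\[4pt]
H_{\rm M5}=H_6&=\frac{1+14t+72t^2+130t^3+55t^4}{(1-t)^{18}} .
\end{aligned}
$$

The coefficients of $t^2$ in these series are $528-14$ and $528-33$. They agree with the $11+3$ and $11+15+6+1$ quadrics of Theorem 2.

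### 4.4 Singularities and anomalies

A curved $\beta\gamma$ system requires its target to have a nowhere vanishing holomorphic top form and a vanishing class $p_1=2\operatorname{ch}_2$. The ten-dimensional pure spinor cone meets both conditions once its singular point is removed [13]. We apply the same test to the smooth locus $U_W$ of $Y_W$. Characteristic classes are taken in rational cohomology.

**Theorem 4.** *(a) For $k\ge2$ the singular locus of $Y_W$ is $\Delta_W$, and*

$$
c_1(U_W)=(2-k)\,h,\qquad p_1(U_W)=(6-k)\,h^2. \tag{4.9}
$$

*(b) For $k\ge3$ we have $c_1(U_W)\ne0$. For $k=3$ we also have $p_1(U_W)\neq0$.*

*(c) For $k=2$ the canonical bundle of $U_W$ is trivial and $p_1(U_W)=0$.*

*(d) For $k\le1$, where $Y_W=Y$, we have $p_1(U_W)\ne0$.*

*Proof.* (a) Let $Z_W^\circ$ be the complement of the zero section in $Z_W$. It is smooth. Away from $\Delta_W$ the map $\pi$ is a birational bijection onto a normal variety, so it is an isomorphism by Zariski's main theorem.

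Over $\Delta_W$ the fibres of $\pi$ have positive dimension. The exceptional set of a proper birational map onto a smooth variety has pure codimension one [21]. By (4.3), no point of $\Delta_W$ can therefore be smooth.

In K-theory the tangent bundle of $Z_W^\circ$ is $TQ_W+E-\mathcal O(-1)$. By (4.8) its Chern character is

$$
\big[(11-k)e^h-1-e^{2h}\big]+\big[16-8h+O(h^3)\big]-e^{-h}
=(24-k)+(2-k)h+\tfrac{6-k}2h^2+\cdots .
$$

This holds for all $0\le k\le8$ and gives (4.9). The canonical bundle is pulled back from $Q$, whose Picard group is generated by $\mathcal O(1)$. So it equals $\mathcal O(k-2)$.

(b) The fibre of $Z_W^\circ\to Q_W$ is the punctured null cone in $\mathbb C^{16}$. It retracts onto the Stiefel manifold $V_2(\mathbb R^{16})$, which is 13-connected. Hence $H^i(Z_W^\circ)=H^i(Q_W)$ for $i\le4$.

Removing a subvariety of complex codimension at least three does not change these groups. By (4.3), $h\ne0$ on $U_W$ for $k\ge3$. For $k=3$ we also have $h^2\ne0$.

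(c) A Cartan spinor has $\dim(N_\lambda\cap W^\perp)\ge3$, so $U_W\subset Y\setminus C$. On $Y\setminus C$ the planes $N_\lambda$ form a rank two bundle $N$, and $\Omega_2$ trivializes $\det N$.

On $U_W$ we have $N\cap W^\perp=\mathcal O(-1)$. The quotient $N/\mathcal O(-1)\cong\mathcal O(1)$ is therefore a subbundle of the trivial rank two bundle $\mathbb V/W^\perp$. This gives $(1+h)(1-h)=1$, so $h^2=0$. The claim now follows from the proof of (a).

(d) The smooth locus of $Y$ is $Y\setminus C$ [10]. Over it, $Z$ is the $\mathbb P^1$-bundle $\mathbb P(N)$, with relative tangent bundle $\mathcal O(2)$. The computation in (a) with $k=0$ gives

$$
\pi^*p_1(Y\setminus C)=6h^2-4h^2=2h^2 .
$$

The set $\pi^{-1}(C\setminus0)$ has dimension $16+4$, hence codimension four in $Z$. So $h^2\ne0$, as in (b). ∎

The case $k=2$ occurs when (1.1) is imposed only on a spatial slice of the membrane. That variety does have dimension 22, and it is the only member of the family that passes both tests.

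Theorem 4 also locates the stronger algebraic constraint of Berkovits [3], namely $\iota_w\Omega_2=0$ for all $w\in W$. On $Y\setminus C$ it says that $N_\lambda\subset W^\perp$. On $C$ it holds identically, and $C\subset\Delta_W$ for $k\le3$. So for $k=2,3$ its solution set in $Y$ is exactly the singular locus of the FDA variety. Since a spinor in $Y\setminus C$ determines its two-plane, this locus has dimension $(15-2k)+8$. That is 19 on a spatial slice and 17 on the world-volume.

### 4.5 Discussion of the type II constraints

Let $W_0\subset\mathbb C^{10}$ be the non-degenerate tangent plane of the world-sheet. Let $\lambda_1,\lambda_2$ be the two chiral ghosts, and put $u_A^I=\bar\lambda_A\Gamma^I\lambda_A$ for $A=1,2$. The FDA constraints of [5, 6] are

$$
\begin{aligned}
\text{NS:}&\quad u_1+u_2=0,\qquad (u_1-u_2)|_{W_0}=0,\\
\text{RR, IIA:}&\quad\bar\lambda_1\lambda_2=0,\qquad\bar\lambda_1\Gamma_{IJ}\lambda_2|_{W_0}=0,\\
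\text{RR, IIB:}&\quad\bar\lambda_1\Gamma_I\lambda_2|_{W_0}=0 .
\end{aligned}\tag{4.10}
$$

The Berkovits constraints $u_1=u_2=0$ define an irreducible variety $\mathcal B$ of dimension 22. Let $e_\sharp$ be the eleventh direction and put $W=W_0\oplus\mathbb Ce_\sharp$, so that $k=3$.

**Theorem 5.** *In both type II theories the system (4.10) is linearly equivalent to the membrane system (3.4). It generates a prime ideal, and its solution set $Y_W$ has dimension 21. The NS constraints alone have the solution set $\mathcal B\cup Y_W$, with exactly these two irreducible components.*

*Proof.* In type IIA put $\lambda=\lambda_1+\lambda_2$. Up to non-zero constants,

$$
(\Omega_1)^I=u_1^I+u_2^I,\quad(\Omega_1)^\sharp=\bar\lambda_1\lambda_2,\quad
(\Omega_2)^{I\sharp}=u_1^I-u_2^I,\quad(\Omega_2)^{IJ}=\bar\lambda_1\Gamma^{IJ}\lambda_2 .
$$

So (4.10) is the system (3.4) for this $W$.

Type IIB is reduced to type IIA as in [6]. Replace $\lambda_2$ by $c\,\Gamma(w)\lambda_2$, where $w\in W_0$ is a unit vector and $c$ is chosen to preserve the normal part of $u_2$. The NS constraints say that $u_1|_{W_0}=u_2|_{W_0}=0$ and that the normal parts add up to zero, so they are unchanged. The two pairs of RR constraints are exchanged. Theorems 1 and 2 now give the first two statements.

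Next impose only the NS constraints, in type IIA form. If $u_1=0$, then $\lambda\in\mathcal B$. Otherwise put $n=u_1=-u_2$. This vector is orthogonal to $W$, and the ten-dimensional Fierz identity $\Gamma(u_A)\lambda_A=0$ gives $\Gamma(n)\lambda=0$. By (2.2), $\Omega_1$ is a multiple of $n$. Its ten-dimensional part vanishes, so $\Omega_1=0$. Hence $\lambda\in Y_W$ by Theorem 1.

Conversely, both $\mathcal B$ and $Y_W$ solve the NS constraints. The first is not contained in the second, because its dimension is larger. The second is not contained in the first, because 20 independent quadrics vanish on $\mathcal B$, while by Theorem 2 only 14 vanish on $Y_W$. ∎

The last statement is the world-sheet counterpart of the decomposition of the type IIA nilpotence variety conjectured in [11] and proved in [12]. It complements Tonin's derivation [7], which keeps the RR ghosts and takes the vielbein generic. With the pulled-back vielbein, $\mathcal B$ is accompanied by the smaller component $Y_W$.

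Theorem 5 contradicts the count of 22 in [1, 6] and the equivalence with $\mathcal B$ claimed in [6]. The overcounting can be seen directly in the $G_2$ parametrization of [6, eq. (4.11)]. There two of the four eight-component spinors are null seven-vectors, with six parameters each. The other two are, up to signs, octonionic multiples of these. Multiplication by a null octonion has rank four, so that parametrization covers a set of dimension at most $6+6+4+4=20$.

With 21 ghost components, the usual free-field count of the total central charge gives

$$
c_L+c_R=2\,(10-32+21)=-2 .
$$

The test $c=0$ proposed in [1] therefore fails when all the bosonic gauge ghosts are set to zero. By Theorem 4(b), the smooth locus of this variety also fails both conditions for a $\beta\gamma$ target.

## 5 Conclusions

The pure spinor constraints of the complete M-theory FDA say that the ghost is annihilated by a null normal to the brane. From this description we obtained the dimension, ideal, Hilbert series and characteristic classes of the ghost variety, on every non-degenerate world-volume of dimension at most eight and on every background.

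For the type II strings, the FDA prescription yields a component of dimension 22 when the Ramond–Ramond constraints are dropped, and that component is the Berkovits variety. For the membrane, the covariant constraints leave 21 components. Their restriction to a spatial slice leaves 22, and on the smooth locus of that variety both anomaly classes vanish. Whether a quantum membrane can be built on it remains open, since this requires the antighost sector and a treatment of the singular locus.
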